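\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^{n}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Harmonic functions with a supercritical boundary condition]{Uniqueness and nonuniqueness for positive harmonic functions on $\overline{\mathbb{B}^{n}}$ with a supercritical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\geq 3$. Beckner's trace inequality \cite{B} asserts that, for $1<q\leq n/(n-2)$,
\begin{equation*}
|\Sph|^{\frac{q-1}{q+1}}\Big(\int_{\Sph}|u|^{q+1}\Big)^{\frac{2}{q+1}}\leq (q-1)\int_{\B}|\nabla u|^{2}+\int_{\Sph}u^{2}.
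\end{equation*}
Its Euler--Lagrange equation is the case $a=1/(q-1)$ of
\begin{equation}
\begin{array}{ccc}
\Delta u=0 & \text{on} & \B, \\
\frac{\partial u}{\partial \nu }+au=u^{q} & \text{on} & \Sph.
\end{array}
\label{E}
\end{equation}
Solutions of (\ref{E}) are always taken in $C^{\infty }(\overline{\B})$. Guo and Wang combined moving planes with a Kazdan--Warner type identity to obtain

\begin{theorem}
\label{GW}(\cite{GW}) Positive solutions of (\ref{E}) are constant when $1<q<n/(n-2)$ and $0<a\leq (n-2)/2$.
\end{theorem}

They conjectured that $a\leq 1/(q-1)$ suffices. After partial results in \cite{GHW,LO}, Gu and Li proved this.

\begin{theorem}
\label{GL}(\cite{GL}) Positive solutions of (\ref{E}) are constant when $1<q\leq n/(n-2)$ and $0<a\leq 1/(q-1)$, except for $q=n/(n-2)$, $a=(n-2)/2$.
\end{theorem}

For the version on manifolds proposed in \cite{W}, see \cite{GHW,C} for positive results and \cite{JS} for counterexamples.

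The hypothesis that remains is the upper bound on $q$. Above $n/(n-2)$ the trace embedding fails, and both the moving plane argument and the integral identities of \cite{GL} acquire the wrong sign. Whether uniqueness survives for small $a$ is a boundary analogue of a question of Lin and Ni \cite{LN} on $-\Delta u+au=u^{q}$ (see also \cite{BL}, and \cite{YZ} for the critical exponent). We know of no earlier uniqueness theorem for (\ref{E}) in the supercritical range. Our main result says that for $q>3$ the conjecture of Guo and Wang holds up to a factor which does not deteriorate as $q\rightarrow \infty $.

\begin{theorem}
\label{main}There is a constant $C_{n}$, depending only on $n$, such that every positive solution of (\ref{E}) is constant, provided
\begin{equation*}
q>3\quad \text{and}\quad 0<a\leq \frac{1}{q-1}\exp \Big[-C_{n}\Big(\frac{q-1}{q-3}\Big)^{2}\Big].
\end{equation*}
In particular, for all $q\geq 4$ it suffices that $a\leq c_{n}/(q-1)$, where $c_{n}=e^{-9C_{n}}$.
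\end{theorem}

No symmetry, stability or energy bound is assumed. The order $1/(q-1)$ is optimal, because nonconstant axially symmetric solutions bifurcate from the constant one at $a=1/(q-1)$, by the theorem on simple eigenvalues \cite{CR}. The next result shows that the condition $q>3$ is sharp for $n\geq 4$, even at the endpoint. It also shows that for $n\geq 5$ the conclusion of Theorem \ref{GW} fails for every $a$ immediately above the Sobolev exponent.

\begin{theorem}
\label{ex}Let $n\geq 4$. There is $\delta =\delta (n)>0$ such that (\ref{E}) has a sequence of positive solutions with $\max u\rightarrow \infty $ whenever

(i) $3-\delta <q<3$ and $a>0$, or $q=3$ and $0<a<(n-2)/2$; or

(ii) $n\geq 5$, $\frac{n}{n-2}<q<\frac{n}{n-2}+\delta $ and $a>0$.
\end{theorem}

Since $n/(n-2)=3$ when $n=3$, Theorems \ref{GL}, \ref{main} and \ref{ex} give

\begin{corollary}
The following statement is true for $n=3$ and false for every $n\geq 4$: for each $q>1$ there is $a_{0}>0$ such that all positive solutions of (\ref{E}) with $0<a\leq a_{0}$ are constant.
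\end{corollary}

We do not decide what happens for the remaining exponents between $n/(n-2)$ and $3$ when $n\geq 4$, and we do not find the best $c_{n}$.

To prove Theorem \ref{main} we show that a fixed fraction of the energy of a nonconstant solution lies on a set whose Hausdorff content in dimension $n-2-\frac{1}{q-1}$ is $O(a(q-1))$, and that the Pohozaev identity prevents such concentration. A monotonicity formula of Pacard's type \cite{P} only reaches dimension $n-2-\frac{2}{q-1}$. The gain comes from the principle that concentration occurs in integer dimensions; qualitative forms of it appear in \cite{AS,WW,ADHR}. The heat flow has been used for related dimension estimates, for example in \cite{DGPR}. The construction in Theorem \ref{ex} borrows Dancer's idea of periodic bifurcation from a lower dimensional solution \cite{D} (see \cite{Lu} for the Lane--Emden equation), Wei and Yan's use of the number of peaks as a large parameter \cite{WY}, and the idea of concentration along a submanifold near a higher critical exponent \cite{DMP}.

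Section 2 contains the dimension estimate, and Section 3 deduces Theorem \ref{main} from it. Section 4 studies limit problems on the half space. In Section 5 we transplant them to the ball and prove Theorem \ref{ex}.

\section{Measures on $\mathbb{R}^{n}$}

In this section and the next, $C$ and $c$ are positive constants depending only on $n$. We write $p_{t}$ for the heat kernel, $A:B=\sum A_{ij}B_{ij}$ and $|A|^{2}=A:A$. For $0<\varepsilon <1$ let $\mathcal{K}_{\varepsilon }$ be the convex set of symmetric $n\times n$ matrices $W$ with
\begin{equation*}
0\leq W\leq (1+\varepsilon )I,\qquad \tr W\leq 2+\varepsilon .
\end{equation*}

\begin{proposition}
\label{dim}Let $\mu $ be a compactly supported probability measure on $\R^{n}$ and let $W:\R^{n}\rightarrow \mathcal{K}_{\varepsilon }$ be Borel. Put $\beta =2+\varepsilon /2$,
\begin{equation*}
R_{t}=\dv\big(p_{t}\ast ((I-W)\mu )\big),\qquad M=\int_{0}^{1}\Vert R_{t}\Vert _{L^{1}}\frac{dt}{\sqrt{t}},
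\end{equation*}
and $\mathcal{M}(x)=\sup_{r>0}r^{\beta -n}\mu (B_{r}(x))$. Then
\begin{equation*}
\int \log _{+}\mathcal{M}\,d\mu \leq \frac{C(1+M)}{(1-\varepsilon )^{2}}.
\end{equation*}
\end{proposition}

We begin with some linear algebra. Set $\Lambda =1/(1-\varepsilon )$ and $D(A)=2(1+\varepsilon )^{2}-|A|^{2}$. On $\mathcal{K}_{\varepsilon }$ we have $|A|^{2}\leq (1+\varepsilon )(2+\varepsilon )$, so $D\geq \varepsilon $. For every $A\in \mathcal{K}_{\varepsilon }$ there are symmetric matrices $\Pi \geq 0$ and $G$ with
\begin{equation}
I=\Pi +G(I-A),\qquad |G|\leq C\Lambda ,\qquad \beta -\tr\Pi \geq D(A)/12.
\label{alg}
\end{equation}
Indeed, diagonalize $A$ with eigenvalues $s_{1}\geq \dots \geq s_{n}$, and take $\Pi ,G$ diagonal. For $i=1,2$ let $(\Pi _{i},G_{i})=(s_{i},1)$ if $s_{i}\leq 1$, and $(\Pi _{i},G_{i})=(1,0)$ otherwise. For $i\geq 3$ we have $s_{i}\leq (2+\varepsilon )/3$, and we let $(\Pi _{i},G_{i})=(0,1/(1-s_{i}))$. Then
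\begin{equation*}
D(A)\leq \sum_{i=1,2}\big((1+\varepsilon )^{2}-\Pi _{i}^{2}\big)\leq 3(2+2\varepsilon -\tr\Pi )\leq 12(\beta -\tr\Pi ).
\end{equation*}

Let $\rho _{t}=p_{t}\ast \mu $ and $W_{t}=p_{t}\ast (W\mu )/\rho _{t}\in \mathcal{K}_{\varepsilon }$. At a fixed point $x$ put
\begin{equation*}
N=\frac{4t\Delta \rho _{2t}}{\rho _{2t}},\qquad e=\frac{t\,|\nabla p_{t}|\ast |R_{t}|}{\rho _{2t}},
\end{equation*}
so that $2t\frac{d}{dt}\log (t^{\beta /2}\rho _{2t})=\beta +N$. We estimate this from below in two ways. Since $\nabla ^{2}p_{2t}\geq -p_{2t}I/4t$ and $W\geq 0$, the identity
\begin{equation*}
\Delta \rho _{2t}=\dv R_{2t}+\int W(z):\nabla ^{2}p_{2t}(x-z)\,d\mu (z)
\end{equation*}
gives
\begin{equation}
\beta +N\geq -\varepsilon /2-Ce.  \label{first}
\end{equation}
Next, for any $A\in \mathcal{K}_{\varepsilon }$, (\ref{alg}) gives
\begin{equation*}
\Delta \rho _{2t}=\Pi :\nabla ^{2}\rho _{2t}+\dv(GR_{2t})+\int G(W_{t}(z)-A):\nabla ^{2}p_{t}(x-z)\,\rho _{t}(z)\,dz.
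\end{equation*}
With $d\pi (z)=(1+|x-z|^{2}/t)\,p_{t}(x-z)\rho _{t}(z)\,dz/\rho _{2t}(x)$ we obtain
\begin{equation}
\beta +N\geq \frac{D(A)}{12}-C\Lambda \int |W_{t}-A|\,d\pi -C\Lambda e.
\label{second}
\end{equation}
Suppose $\beta +N<0$. Then the mass of $\pi $, which equals $1+2n+N$, is at most $1+2n$. If the first two terms on the right of (\ref{second}) have a nonnegative sum, we discard them. Otherwise $D(A)^{2}\leq C\Lambda ^{2}\int |W_{t}-A|^{2}d\pi $, and we use (\ref{first}). In all cases the negative part satisfies
\begin{equation}
(\beta +N)_{-}\leq C\Lambda ^{2}\Big(e+\frac{\varepsilon }{D(A)^{2}}\int |W_{t}-A|^{2}d\pi \Big).
\label{neg}
\end{equation}

We take $A=W_{5t}(y)$ and average over $y\in B_{\sqrt{t}}(x)$. For such $y$ we have $(1+|x-z|^{2}/t)p_{t}(x-z)\leq Cp_{4t}(y-z)$. Hence
\begin{equation*}
(\beta +N)_{-}\leq \frac{C\Lambda ^{2}}{t^{n/2}\rho _{2t}(x)}\int_{B_{\sqrt{t}}(x)}\big(\sqrt{t}\,p_{4t}\ast |R_{t}|+H_{t}\big)dy,
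\end{equation*}
where
\begin{equation*}
H_{t}(y)=\frac{\varepsilon }{D(W_{5t}(y))^{2}}\int |W_{t}(z)-W_{5t}(y)|^{2}p_{4t}(y-z)\rho _{t}(z)\,dz.
\end{equation*}
As $t^{n/2}\rho _{2t}(x)\geq c\mu (B_{\sqrt{t}}(y))$ for $|x-y|<\sqrt{t}$, Fubini's theorem yields
\begin{equation}
\int (\beta +N)_{-}\,d\mu \leq C\Lambda ^{2}\big(\sqrt{t}\,\Vert R_{t}\Vert _{L^{1}}+\Vert H_{t}\Vert _{L^{1}}\big).
\label{avg}
\end{equation}

The last term telescopes. Under the probability measure $p_{4t}(y-z)\rho _{t}(z)dz/\rho _{5t}(y)$ the matrix $W_{t}$ has mean $A=W_{5t}(y)$. If $\varsigma $ is its variance, then $D(W_{t})$ has mean $D(A)-\varsigma $. By Jensen's inequality the mean of $1/D(W_{t})$ is at least $1/D(A)+\varsigma /D(A)^{2}$. Multiplying by $\varepsilon \rho _{5t}(y)$ and integrating, we get
\begin{equation*}
\Vert H_{t}\Vert _{L^{1}}\leq J(t)-J(5t),\qquad J(t)=\int \frac{\varepsilon \rho _{t}}{D(W_{t})}\in \lbrack 0,1].
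\end{equation*}
Therefore $\int_{0}^{1}\Vert H_{t}\Vert _{L^{1}}dt/t\leq \log 5$. Finally, $r^{\beta -n}\mu (B_{r}(x))$ is at most $Cr^{\beta }\rho _{2r^{2}}(x)$ for $r\leq 1$ and at most $1$ for $r\geq 1$. Since $\rho _{2}\leq 1$,
\begin{equation*}
\log _{+}\mathcal{M}(x)\leq C+\int_{0}^{1}(\beta +N)_{-}\frac{dt}{2t},
\end{equation*}
and Proposition \ref{dim} follows from (\ref{avg}).

\section{Uniqueness on $\overline{\mathbb{B}^{n}}$}

Let $q>3$, $\gamma =1/(q-1)<1/2$ and $\lambda =a(q-1)\leq 1/30$. Suppose that $u$ is a nonconstant positive solution of (\ref{E}). Our task is to bound $\lambda $ from below. We replace $u$ by $\gamma ^{-\gamma }u$ and write $u=1+\gamma w$. Then $w$ is harmonic and
\begin{equation*}
\frac{\partial w}{\partial \nu }=f(w):=u^{q}-\lambda u,\qquad f=F^{\prime },\quad F(w)=\frac{u^{q+1}}{\gamma (q+1)}-\frac{\lambda u^{2}}{2\gamma }.
\end{equation*}
Note that $d(u^{q})/dw=(1+\gamma )u^{q-1}$, so $|f^{\prime }|\leq 2$ in the range $0<u\leq 1$. Set
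\begin{equation*}
E=\int_{\B}|\nabla w|^{2}>0,\qquad \overline{w}=w(0),\qquad \Omega =\{\xi \in \Sph:u(\xi )^{q-1}>1/10\}.
\end{equation*}
We will often use the Steklov inequality $\int_{\Sph}(w-\overline{w})^{2}\leq E$.

\begin{lemma}
\label{basic}We have $x\cdot \nabla w\geq f(w)$ on $\B$, and
\begin{gather}
r^{a}u(r\xi )\leq \min \{u(\xi ),(1-r)^{-\gamma }\}\quad \text{for }\xi \in \Sph,\ 0<r<1,  \label{ray} \\
\int_{\Sph}u^{q}\leq C\lambda ,\qquad \int_{\Omega }u^{q}(1+w_{+})\leq CE,\qquad |f(\overline{w})|\leq C\sqrt{E}.  \label{ints}
\end{gather}
\end{lemma}

The harmonic function $x\cdot \nabla w+\lambda u$ agrees on $\Sph$ with the subharmonic function $u^{q}$, which gives the first assertion. It follows that $y(r)=r^{a}u(r\xi )$ satisfies $y^{\prime }\geq \gamma r^{a-1}u^{q}\geq \gamma y^{q}$. Integration gives (\ref{ray}).

From $\int_{\Sph}f(w)=0$ and Jensen's inequality we get $u(0)^{q-1}\leq \lambda $ and the first bound in (\ref{ints}). On $\Omega $ we then have $u^{q}-u(0)^{q}\geq u^{q}/2$ and
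\begin{equation*}
w-\overline{w}\geq w_{+}+(10^{-\gamma }-30^{-\gamma })/\gamma \geq w_{+}+c.
\end{equation*}
The second bound follows from
\begin{equation*}
\int_{\Sph}(u^{q}-u(0)^{q})(w-\overline{w})=E+a\int_{\Sph}(w-\overline{w})^{2}\leq 2E,
\end{equation*}
where the integrand on the left is nonnegative. These two bounds imply $\int_{\Omega }u^{q}\leq C\sqrt{E}$. Integrating $|f(w)-f(\overline{w})|\leq 2|w-\overline{w}|+Cu^{q}1_{\Omega }$ over $\Sph$ gives the third.

\medskip
We will apply Proposition \ref{dim} with $\varepsilon =2\gamma $ to the tangential part of the energy. On $\B$ define
\begin{equation*}
\zeta =|x|^{2}\nabla w-(x\cdot \nabla w)x,\qquad \mu =\frac{|\zeta |^{2}dx}{\int_{\B}|\zeta |^{2}},\qquad W=x\otimes x+(1+2\gamma )\frac{\zeta \otimes \zeta }{|\zeta |^{2}}.
\end{equation*}
Since $\zeta \perp x$, we have $W\in \mathcal{K}_{2\gamma }$ $\mu $-almost everywhere. Write $w=\overline{w}+\sum_{k\geq 1}w^{(k)}$, where $w^{(k)}$ is a homogeneous harmonic polynomial of degree $k$ with energy $E_{k}$. Then
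\begin{equation}
\int_{\B}|\zeta |^{2}=\sum_{k\geq 1}\frac{k+n-2}{2k+n+2}E_{k}\geq \frac{E}{5}.  \label{tang}
\end{equation}

\begin{lemma}
\label{besov}For these $\mu $ and $W$ we have $M\leq C$.
\end{lemma}

For $0<s\leq 1/2$ consider smooth vector fields $Y$ on $\R^{n}$ with $|Y|\leq s$, $|DY|\leq 1$ and $|D^{2}Y|\leq 1/s$. Call a quantity \emph{acceptable} if its absolute value is bounded, for all such $Y$, by a function $\mathcal{E}(s)$ with $\int_{0}^{1/2}\mathcal{E}(s)\,ds/s\leq CE$. We write $\simeq $ for equality up to acceptable terms. For instance $sE\simeq 0$. Let $P=I-x\otimes x$. It is enough to prove
\begin{equation}
\int_{\B}\Big(\frac{q-1}{q+1}|\zeta |^{2}P-\zeta \otimes \zeta \Big):DY\simeq 0.  \label{goal}
\end{equation}
Indeed, the choices $Y=cs\,p_{s^{2}}\ast Z$ with $|Z|\leq 1$, together with (\ref{tang}), then bound $\int_{0}^{1/2}\Vert R_{s^{2}}\Vert _{L^{1}}ds$. The range $1/2\leq s\leq 1$ is trivial.

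\textbf{Step 1}. Put $h=1-|x|^{2}$, $w_{s}(x)=w((1-s)x)$, $u_{s}=1+\gamma w_{s}$ and $g=w-w_{s}$. The following integrals are acceptable:
\begin{gather*}
\int_{\B}\Big(\sqrt{\tfrac{h}{s}}+\tfrac{h}{s}\Big)|\nabla g|^{2},\qquad \int_{\B}\sqrt{\tfrac{s}{h}}\,\big(s^{-2}g^{2}+|\nabla w_{s}|^{2}\big), \\
\int_{\B}\sqrt{\tfrac{h}{s}}\,s^{2}|\nabla ^{2}w_{s}|^{2},\qquad \int_{\Sph}\big(s^{-1}g^{2}+s|\nabla w_{s}|^{2}\big).
\end{gather*}
To see this, note that different degrees are orthogonal in each integral. In $w_{s}$ and $g$ the term $w^{(k)}$ is multiplied by at most $e^{-sk}$ and $\min \{1,sk\}$, respectively. For $j\leq 2$ and $-1/2\leq \theta \leq 1$,
\begin{equation*}
\int_{\B}h^{\theta }|\nabla ^{j}w^{(k)}|^{2}\leq Ck^{2j-2-\theta }E_{k},\qquad \int_{\Sph}|\nabla ^{j}w^{(k)}|^{2}\leq Ck^{2j-1}E_{k}.
\end{equation*}
So each of the four integrals is at most $C\sum_{k}\min \{sk,1/(sk)\}^{1/2}E_{k}$, which is acceptable.

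\textbf{Step 2}. Let $Q$ be a quadratic form whose coefficients are fixed polynomials in $x$. Then
\begin{equation}
\int_{\B}Q(\nabla w)\,\partial _{i}Y_{j}\simeq \int_{\B}Q(\nabla g)\,\partial _{i}Y_{j}.  \label{high}
\end{equation}
The cross term is at most $C\int |\nabla g||\nabla w_{s}|$. After an integration by parts, the term containing $Q(\nabla w_{s})$ is at most
\begin{equation*}
Cs\int_{\B}\big(|\nabla w_{s}|^{2}+|\nabla w_{s}||\nabla ^{2}w_{s}|\big)+Cs\int_{\Sph}|\nabla w_{s}|^{2}.
\end{equation*}
Both are acceptable by Step 1 and Young's inequality.

Call $Q$ \emph{negligible} if the integrals in (\ref{high}) are acceptable for all $i,j$. By Step 1 every form divisible by $h$ is negligible. For a harmonic function $v$ the tensor
\begin{equation*}
S[v]=\tfrac{1}{2}|\nabla v|^{2}I-\nabla v\otimes \nabla v
\end{equation*}
is divergence free. Hence, for a polynomial vector field $Z$,
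\begin{equation*}
2\int_{\B}(Z\cdot S[g]x)\,\partial _{i}Y_{j}=\int_{\B}hS[g]:D(Z\partial _{i}Y_{j})=O\Big(\int_{\B}\frac{h}{s}|\nabla g|^{2}\Big).
\end{equation*}
Thus $Z\cdot Sx$ is negligible, where $S=S[w]$. Modulo negligible forms, therefore,
\begin{equation}
|\zeta |^{2}\equiv \tfrac{1}{2}|\nabla w|^{2}+x\cdot Sx\equiv \tfrac{1}{2}|\nabla w|^{2},\qquad PS\equiv PSP\equiv |\zeta |^{2}P-\zeta \otimes \zeta .  \label{mod}
\end{equation}

\textbf{Step 3}. On $\Sph$ let $\mathcal{D}=F(w)-F(w_{s})-gf(w)/(q+1)$. We claim that
\begin{equation}
\int_{\Sph}|\mathcal{D}|\simeq 0,\qquad s\int_{\Sph}f(w_{s})^{2}\simeq 0.  \label{rem}
\end{equation}
By (\ref{ray}), $u_{s}\leq 2^{a}\min \{u,s^{-\gamma }\}$, and $2^{aq}\leq 2$. Where $u^{q-1}>1/s$ we use
\begin{equation*}
\mathcal{D}=\frac{u_{s}(u^{q}-u_{s}^{q})}{\gamma (q+1)}-\lambda g\Big(\frac{u+u_{s}}{2}-\frac{u}{q+1}\Big),
\end{equation*}
which gives $|\mathcal{D}|\leq Cs^{-\gamma }u^{q}+Cs^{-1}g^{2}$. This part is acceptable by Step 1 and (\ref{ints}), because $\int_{u^{1-q}}^{1}s^{-\gamma }ds/s=w$.

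Where $u^{q-1}\leq 1/s$ we use $|\mathcal{D}|\leq 2|g|f^{\ast }\leq s^{-1}g^{2}+s(f^{\ast })^{2}$, with $f^{\ast }$ the maximum of $|f|$ between $w_{s}$ and $w$. On $\Omega $ we have $f^{\ast }\leq Cu^{q}$, and
\begin{equation*}
\int_{0}^{u^{1-q}}su^{2q}\frac{ds}{s}=u^{q+1}\leq u^{q}(1+w_{+}).
\end{equation*}
Off $\Omega $ we have $f^{\ast }\leq |f(\overline{w})|+2|w-\overline{w}|+2|w_{s}-\overline{w}|$, whose $L^{2}$ norm is at most $C\sqrt{E}$. This proves the first claim.

If $f(w_{s})\geq 0$, then $f(w_{s})\leq |\nabla w_{s}|$ by Lemma \ref{basic}. If $f(w_{s})<0$, then $u_{s}<1$ and $|f(w_{s})|\leq |f(\overline{w})|+2|w_{s}-\overline{w}|$. The second claim follows.

\textbf{Step 4}. The field $X=PY$ is tangent to $\Sph$. The function $\phi =P:DX$ restricts to the divergence of $X$ on $\Sph$. It satisfies $\phi =P:DY+O(s+h)$ and $|\nabla \phi |\leq C/s$. The Pohozaev identity reads
\begin{equation}
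\int_{\B}S:DX=-\int_{\Sph}\frac{\partial w}{\partial \nu }X\cdot \nabla w=\int_{\Sph}F(w)\phi .  \label{poh}
\end{equation}
The left side is $\int PS:DY+O(sE)$. On the right, $\int F(w_{s})\phi =-\int f(w_{s})X\cdot \nabla w_{s}$ is acceptable by (\ref{rem}) and Step 1. Using (\ref{rem}), Step 1 and (\ref{high}), we find
\begin{align*}
\int_{\Sph}F(w)\phi &\simeq \frac{1}{q+1}\int_{\Sph}g\frac{\partial w}{\partial \nu }\phi \simeq \frac{1}{q+1}\int_{\Sph}g\frac{\partial g}{\partial \nu }\phi \\
&=\frac{1}{q+1}\int_{\B}\big(|\nabla g|^{2}\phi +g\nabla g\cdot \nabla \phi \big)\simeq \frac{1}{q+1}\int_{\B}|\nabla w|^{2}P:DY.
\end{align*}
By (\ref{mod}) this is (\ref{goal}), and Lemma \ref{besov} is proved.

\begin{lemma}
\label{conc}There are countably many balls, of radii $r_{i}$ with $\sum r_{i}^{n-2-\gamma }\leq C\lambda $, whose union has $\mu $-measure at least $1/2$.
\end{lemma}

Let $\varphi =(u^{q}-10^{-1-\gamma })_{+}$ on $\Sph$. It vanishes off $\Omega $. For $0<\delta \leq 1/10$ put
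\begin{equation*}
A=\Big\{x\in \B:\int_{\Sph\cap B_{r}(x)}\varphi >\delta r^{n-2-\gamma }\text{ for some }r>0\Big\}.
\end{equation*}
By Vitali's lemma and (\ref{ints}), $A$ is covered by balls with $\sum r_{i}^{n-2-\gamma }\leq C\lambda /\delta $. We show that $\mu (A)\geq 1/2$ for some $\delta $ depending only on $n$.

Let $\Phi \geq 0$ be the harmonic extension of $\varphi $. Split $w=w^{\prime }+w^{\prime \prime }$, where $w^{\prime \prime }(x)=\int_{0}^{1}t^{a-1}\Phi (tx)\,dt$. Then $\partial _{\nu }w^{\prime \prime }+aw^{\prime \prime }=\varphi $, and
\begin{equation*}
\partial _{\nu }w^{\prime }+aw^{\prime }=\min \{u^{q},10^{-1-\gamma }\}-\lambda .
\end{equation*}
The right side is a Lipschitz function of $w$ with constant $3/20$. Testing with $w^{\prime }-w^{\prime }(0)$ gives $\int_{\B}|\nabla w^{\prime }|^{2}\leq (3/20)^{2}E\leq E/40$.

If $x=r\xi \notin A$ and $1-r\leq t\leq 1$, the Poisson formula gives
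\begin{equation*}
\Phi ((1-t)\xi )\leq C\sum_{j\geq 0}\frac{t}{(2^{j}t)^{n}}\int_{\Sph\cap B_{2^{j}t}(x)}\varphi \leq C\delta t^{-1-\gamma }.
\end{equation*}
Since $|\nabla \Phi (z)|\leq n\Phi (z)/(1-|z|)$, it follows that
\begin{equation*}
r^{2}|\nabla w^{\prime \prime }(x)|\leq C\int_{1-r}^{1}\Phi ^{\ast }(t,\xi )\frac{dt}{t},\qquad \Phi ^{\ast }(t,\xi )=\min \{\Phi ((1-t)\xi ),\delta t^{-1-\gamma }\}.
\end{equation*}
We apply Hardy's inequality on each ray. Then, for each $t$, we split $\varphi $ into its parts below and above $\delta t^{-1-\gamma }$ and use that the Poisson operator is a contraction on $L^{2}$ and on $L^{1}$. This gives
\begin{equation*}
\int_{\B\setminus A}|x|^{4}|\nabla w^{\prime \prime }|^{2}\leq C\int_{0}^{1}\!\int_{\Sph}(\Phi ^{\ast })^{2}\leq C\int_{\Omega }u^{q}\int_{0}^{1}\min \{u^{q},\delta t^{-1-\gamma }\}\,dt.
\end{equation*}
Splitting at $t=\delta u^{1-q}\leq 1$, we bound the inner integral by
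\begin{equation*}
\delta u+\delta ^{1-\gamma }w+\delta \frac{\delta ^{-\gamma }-1}{\gamma }\leq 3\sqrt{\delta }(1+w_{+}).
\end{equation*}
By (\ref{ints}) and $|\zeta |\leq |x|^{2}|\nabla w|$ we get $\int_{\B\setminus A}|\zeta |^{2}\leq E/20+C\sqrt{\delta }E$. For small $\delta $ this is at most $E/10$, and (\ref{tang}) gives Lemma \ref{conc}.

\medskip
We can now prove Theorem \ref{main}. In Proposition \ref{dim} we have $\beta =2+\gamma $. If one of the balls of Lemma \ref{conc} contains a point where $\mathcal{M}\leq \lambda ^{-1/2}$, its measure is at most $\lambda ^{-1/2}(2r_{i})^{n-2-\gamma }$. By Proposition \ref{dim}, Lemma \ref{besov} and Chebyshev's inequality,
\begin{equation*}
\frac{1}{2}\leq C\sqrt{\lambda }+\mu \{\mathcal{M}>\lambda ^{-1/2}\}\leq \frac{C}{(1-2\gamma )^{2}\log (1/\lambda )}.
\end{equation*}
As $1-2\gamma =(q-3)/(q-1)$, a nonconstant solution can exist only if $\log (1/\lambda )\leq C(q-1)^{2}/(q-3)^{2}$. This proves the theorem.

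\section{Limit problems on $\overline{\mathbb{R}_{+}^{n}}$}

We write $\jp{x}=(1+|x|^{2})^{1/2}$. Let $\I=(-\Delta )^{-1/2}$ be the Riesz potential on $\R^{m}$, $m\geq 2$. Its kernel is a multiple of $|x|^{1-m}$, and the same kernel extends $\I f$ to a harmonic function on the upper half space with outward normal derivative $f$. The operator $\I$ is unchanged when dummy variables are added.

The function $U=(m-1)^{(m-1)/2}\jp{x}^{1-m}$ solves $U=\I(U^{p})$ with $p=\frac{m+1}{m-1}$. Put $Y_{0}=\frac{m-1}{2}U+x\cdot \nabla U$ and $Y_{i}=\partial _{i}U$. By \cite{DDS}, the bounded solutions of $\phi =\I(pU^{p-1}\phi )$ are exactly the linear combinations of $Y_{0},\dots ,Y_{m}$. If $\phi $ is bounded and $\phi =\I(pU^{p-1}\phi +g)$ with $g=O(\jp{x}^{-2})$, then integration against $pU^{p-1}Y_{i}$ shows that
\begin{equation}
\int gY_{i}=0,\qquad i=0,\dots ,m.  \label{orth}
\end{equation}
Differentiating $\int U^{p+1}\log U$ along dilations gives
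\begin{equation}
\int Y_{0}U^{p}\log U=\frac{m-1}{2(p+1)}\int U^{p+1}>0.  \label{log}
\end{equation}
This will allow us to treat the exponent as an unknown.

For the rest of this section $m=2$, so $U=\jp{y}^{-1}$ with $y\in \R^{2}$, and $p=3$. Consider the operators
\begin{equation*}
H_{\omega }=(\omega ^{2}-\Delta )^{1/2}-3U^{2}\quad \text{on }L^{2}(\R^{2}).
\end{equation*}
Stereographic projection turns the quadratic form of $H_{0}$ into the form on $\mathbb{S}^{2}$ with multiplier $k-1$ on spherical harmonics of degree $k$. So it has index one. The operators $H_{\omega }$ increase strictly with $\omega $, have essential spectrum $[\omega ,\infty )$, and are positive for $\omega >3$. Hence there is exactly one $\omega _{0}>0$ for which $H_{\omega _{0}}$ is not invertible. Its kernel is spanned by a radial ground state $\psi $, and the lowest eigenvalue passes from negative to positive values at $\omega _{0}$.

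Fix a smooth radial cutoff $\chi (y)\geq 0$ with compact support, $\chi (0)=1$ and $\chi \psi \neq 0$. The $L^{2}$ product $(\chi \psi ,H_{\omega }^{-1}\chi \psi )$ tends to $\pm \infty $ as $\omega \rightarrow \omega _{0}^{\pm }$. Fix $\omega _{0}/2<\omega _{-}<\omega _{0}<\omega _{+}$ such that it has the sign of $\omega -\omega _{0}$ for all $\omega \neq \omega _{0}$ in $[\omega _{-},\omega _{+}]$. For functions of $(\theta ,y)$ which are $2\pi $-periodic in $\theta $, define
\begin{equation*}
Z_{0}=\chi Y_{0},\quad Z_{1}=\chi Y_{1},\quad Z_{2}=\chi \psi \cos \theta ,\qquad \ell _{i}(\phi )=\int_{0}^{2\pi }\!\!\int_{\R^{2}}\phi Z_{i}\,dy\,d\theta .
\end{equation*}
We regard such functions as functions of $(x_{1},y)\in \R^{3}$ by setting $\theta =\omega x_{1}$.

\begin{lemma}
\label{lin}Let $\omega \in \lbrack \omega _{-},\omega _{+}]$. Let $\phi =O(\jp{y}^{-3/4})$ be continuous, even and $2\pi $-periodic in $\theta $, and even in $y_{2}$. Suppose
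\begin{equation*}
\phi =\I(3U^{2}\phi +c_{0}U^{3}\log U+c_{1}Z_{1}+c_{2}Z_{2}),\qquad \ell _{0}(\phi )=\ell _{1}(\phi )=0.
\end{equation*}
If $\ell _{2}(\phi )=0$, then $\phi $ and all $c_{i}$ vanish. If $\ell _{2}(\phi )=1$ and $\omega =\omega _{\pm }$, then $\pm c_{2}>0$.
\end{lemma}

Let $\phi _{k}(y)$ be the coefficient of $\cos k\theta $ in $\phi $. In the equation for $\phi _{0}$, (\ref{orth}), (\ref{log}) and parity give $c_{0}=c_{1}=0$. So $\phi _{0}$ is a combination of $Y_{0}$ and $Y_{1}$, and the two constraints force $\phi _{0}=0$. For $k\geq 1$ the equation shows $\phi _{k}\in H^{1}(\R^{2})$. For $k\geq 2$ we have $H_{k\omega }\phi _{k}=0$ with $k\omega >\omega _{0}$, so $\phi _{k}=0$. Finally $H_{\omega }\phi _{1}=c_{2}\chi \psi $. If $\omega =\omega _{0}$, then $c_{2}=0$ and $\phi _{1}$ is a multiple of $\psi $. Otherwise $\ell _{2}(\phi )=\pi c_{2}(\chi \psi ,H_{\omega }^{-1}\chi \psi )$. Both assertions follow.

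\medskip
Now use coordinates $(x_{1},z,y,t)\in \R\times \R^{n-4}\times \R^{2}\times \lbrack 0,\infty )$ on $\overline{\R_{+}^{n}}$. Let $P_{0}$ and $P_{z}$ be the orthogonal projections onto $\{t=0\}$ and onto the $z$ directions.

\begin{lemma}
\label{per}Let $q>8/3$ and $\kappa =\frac{q-1}{q+1}$. Let $V(x_{1},y)=O(\jp{y}^{-3/4})$ be a nonzero continuous solution of $V=\I(V_{+}^{q})$, periodic in $x_{1}$ and extended harmonically. With integrals taken over one period and with $z$ suppressed, put
\begin{equation*}
D=\int_{t>0}|\nabla V|^{2},\qquad \mathcal{T}=\int_{t>0}S[V]-\frac{P_{0}}{q+1}\int_{t=0}V^{q+1}.
\end{equation*}
Then
\begin{equation*}
\int_{t>0}V_{x_{1}}^{2}=\frac{D}{2}(1-2\kappa ),\qquad \mathcal{T}=\frac{D}{2}\big[(3\kappa -1)e_{1}\otimes e_{1}+\kappa P_{z}\big].
\end{equation*}
In particular, $q<3$ if $V$ depends on $x_{1}$.
\end{lemma}

As $3q/4>2$, the integral equation gives $0<V\leq C\jp{(y,t)}^{-1}$. Rescaled elliptic estimates then give $|\nabla V|\leq C\jp{(y,t)}^{-2}$. This decay justifies the identity $\int_{t=0}V^{q+1}=D$. It also justifies the analogue of (\ref{poh}) for $X=y_{i}e$ with $e$ a constant horizontal vector, and for $X=te$ with $e$ any constant vector. Hence the rows and columns of $\mathcal{T}$ belonging to $y_{1},y_{2},t$ vanish. In particular $\int V_{y_{i}}^{2}=\kappa D/2$ and $\int V_{t}^{2}=D/2$, from which both formulas follow.

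\section{Nonconstant solutions on $\overline{\mathbb{B}^{n}}$}

We work on a large ball $B_{R}$ with boundary $\Sigma $, and identify functions on $\Sigma $ with their harmonic extensions. Let $K$ be the inverse of $\partial _{\nu }+a/R$. A nonzero continuous solution of $v=K(v_{+}^{q})$ is positive and smooth, and
\begin{equation}
u(x)=R^{1/(q-1)}v(Rx)  \label{scale}
\end{equation}
then solves (\ref{E}). Write $x=(x^{\prime },x^{\prime \prime },x_{n})\in \R^{2}\times \R^{n-3}\times \R$. For $L\geq 3$ let $D_{L}$ be the dihedral group generated by the rotation of $x^{\prime }$ through $2\pi /L$ and the reflection $x_{2}\mapsto -x_{2}$.

We use two configurations, one for each part of Theorem \ref{ex}. Each consists of an exponent $q_{0}$, a group $G$, a submanifold $\Gamma \subset \Sigma $ of codimension $N$, a point $o\in \Gamma $ and an approximate solution $v_{0}$. We denote by $\varrho $ and $\varrho ^{\prime }$ the distances to $\Gamma $ and to the orbit $Go$.

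\textbf{Case 1}. $n\geq 4$, $q_{0}=3$, $N=2$ and $G=D_{L}\times O(n-3)\times O(1)$. The parameters are $\omega \in \lbrack \omega _{-},\omega _{+}]$ and $\alpha \in \lbrack \alpha _{-},\alpha _{+}]\subset \lbrack 0,\pi /2)$, where $\tan ^{2}\alpha _{\pm }=2^{\pm 1}(n-4)$. Put $R=L/(\omega \cos \alpha )$ and
\begin{equation*}
\Gamma =\{|x^{\prime }|=R\cos \alpha ,\ |x^{\prime \prime }|=R\sin \alpha ,\ x_{n}=0\},\qquad v_{0}=\jp{\varrho }^{-1}.
\end{equation*}
Take $o\in \Gamma $ with $\arg x^{\prime }=0$. Near $\Gamma $, invariant functions on $\Sigma $ are functions of
\begin{equation*}
\theta =L\arg x^{\prime },\qquad y=(|x^{\prime \prime }|\cos \alpha -|x^{\prime }|\sin \alpha ,\ x_{n}),
\end{equation*}
so $Z_{i}$ and $\ell _{i}$ make sense on $\Sigma $ for large $L$. Given a small number $b$, we look for $(v,q,c_{1},c_{2})$ with
\begin{equation}
\begin{gathered}
v=K(v_{+}^{q}+c_{1}Z_{1}+c_{2}Z_{2}), \\
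\ell _{0}(v-v_{0})=\ell _{1}(v-v_{0})=0,\qquad \ell _{2}(v)=b.
\end{gathered}
\label{A}
\end{equation}
When $n=4$ we have $\alpha =0$. In that case we take $y=(x_{3},x_{4})$ and omit $c_{1}$ and $\ell _{1}$, since invariant functions are even in $y_{1}$.

\textbf{Case 2}. $n\geq 5$, $q_{0}=n/(n-2)$, $N=n-2$ and $G=D_{L}\times O(n-2)$. The parameter is a large number $T$. Put $R=LT/2\pi $, $\Gamma =\Sigma \cap \{|x^{\prime }|=R\}$, $o=Re_{1}$ and $v_{0}=U(\varrho ^{\prime })$, where $U$ is the radial function of Section 4 with $m=n-1$. We look for $(v,q)$ with
\begin{equation}
v=K(v_{+}^{q}),\qquad v(o)=v_{0}(o).  \label{Bsys}
\end{equation}
In statements covering both cases, $b,c_{1},c_{2}$ are zero in Case 2.

We use continuous $G$-invariant functions and the norms $\Vert f\Vert _{\sigma }=\sup_{\Sigma }\jp{\varrho }^{\sigma }|f|$. Fix $\sigma >0$ and $0<\eta <1$ with
\begin{equation*}
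\tau :=\sigma +1+2\eta <\min \{N,\sigma q_{0}\}.
\end{equation*}
In Case 1 take $\sigma =3/4$ and $\eta =1/16$. In Case 2 take $(n-2)/2<\sigma <n-3$ and $\eta $ small; this is where $n\geq 5$ is used. In both cases $v_{0}\leq C\jp{\varrho ^{\prime }}^{-\sigma -\eta }$. We always assume $R^{-\eta }\leq a\leq R^{\eta }$, which holds for any given $a$ once $L$ is large. Until further notice, constants and limits are uniform in $a$.

\begin{lemma}
\label{green}If $\Vert f\Vert _{\tau }\leq 1$, then $|Kf|\leq C\jp{\varrho }^{-\sigma -\eta }$ on $\Sigma $. Take a sequence of such $f$ with $R\rightarrow \infty $, and view $\Sigma $ from base points on $\Gamma $, so that it converges to $\R^{n-1}$. Then $Kf$ has a locally uniformly convergent subsequence. If $f\rightarrow f_{\infty }$ locally uniformly, then $Kf\rightarrow \I f_{\infty }$ locally uniformly.
\end{lemma}

We have $Kf(x)=R\int_{0}^{1}r^{a-1}f(rx)\,dr$. By the Poisson formula the kernel of $K$ is
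\begin{equation*}
\frac{1}{|\Sph|}\int_{0}^{R}\frac{(1-t/R)^{a-1}(2-t/R)\,t\,dt}{\big(t^{2}+(1-t/R)|x-\widetilde{x}|^{2}\big)^{n/2}}\leq C|x-\widetilde{x}|^{2-n}+Ca^{-1}R^{2-n}.
\end{equation*}
It converges to the kernel of $\I$ locally uniformly off the diagonal. Since $\tau <N$,
\begin{equation*}
\int_{\Sigma \cap B_{r}(x)}\jp{\varrho }^{-\tau }\leq Cr^{n-1}(r+\jp{\varrho (x)})^{-\tau }.
\end{equation*}
Summing over dyadic $r$ gives $|Kf|\leq C\jp{\varrho }^{1-\tau }+Ca^{-1}R^{1-\tau }\leq C\jp{\varrho }^{-\sigma -\eta }$. The same sum shows that very small and very large distances $|x-\widetilde{x}|$ contribute uniformly little. This gives the statements on convergence.

\begin{lemma}
\label{red}Suppose that $L$ is large and $|b|$ small in Case 1, or that $T$ is large in Case 2. Then (\ref{A}), respectively (\ref{Bsys}), has a solution with
\begin{equation*}
\Vert v-v_{0}\Vert _{\sigma }+|q-q_{0}|+|c_{1}|+|c_{2}|\leq C|b|+o(1)
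\end{equation*}
as $L\rightarrow \infty $, respectively $T\rightarrow \infty $, uniformly in the other parameters. The solution is $C^{1}$ in $b$ with uniformly bounded derivative. For fixed $L$ and $a$, the solution and this derivative are continuous in the remaining parameters. In Case 1 with $b=0$ we have $c_{2}=0$, and $v$ is invariant under all rotations of $x^{\prime }$.
\end{lemma}

First, $\Vert v_{0}-K(v_{0}^{q_{0}})\Vert _{\sigma }\rightarrow 0$. Indeed, both terms are $O(\jp{\varrho }^{-\sigma -\eta })$. Seen from any base points on $\Gamma $, $v_{0}$ subconverges to a translate of $U$ or to zero, and Lemma \ref{green} applies.

Next consider the linearization of the system at $v=v_{0}$, $q=q_{0}$. It is Fredholm of index zero, because $K$ is compact. We claim that it has a uniformly bounded inverse. Otherwise there is a sequence with $\Vert \phi \Vert _{\sigma }+\sum |c_{i}|=1$ along which the linearized constraints tend to zero and
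\begin{equation*}
\big\Vert \phi -K\big(q_{0}v_{0}^{q_{0}-1}\phi +c_{0}v_{0}^{q_{0}}\log v_{0}+c_{1}Z_{1}+c_{2}Z_{2}\big)\big\Vert _{\sigma }\rightarrow 0.
\end{equation*}
Pass to a limit from the base point $o$. In Case 1 the limit is independent of $z$ and vanishes by Lemma \ref{lin}. In Case 2, (\ref{orth}) and (\ref{log}) give $c_{0}=0$ in the limit. The limit of $\phi $ is then a multiple of $Y_{0}$ by symmetry, and it vanishes at the origin, so it is zero. Thus in both cases $c_{i}\rightarrow 0$, and $\phi \rightarrow 0$ uniformly where $\varrho ^{\prime }$ is bounded. Since
\begin{equation*}
\jp{\varrho }^{\tau }v_{0}^{q_{0}-1}|\phi |\leq C\jp{\varrho ^{\prime }}^{\tau -\sigma q_{0}}\jp{\varrho }^{\sigma }|\phi |,
\end{equation*}
the argument of $K$ tends to zero in $\Vert \cdot \Vert _{\tau }$. Then $\Vert \phi \Vert _{\sigma }\rightarrow 0$, a contradiction.

Because $\tau <\sigma q_{0}$, the map $(v,q)\mapsto v_{+}^{q}$ is $C^{1}$ from $\Vert \cdot \Vert _{\sigma }$ to $\Vert \cdot \Vert _{\tau }$ for $q$ near $q_{0}$. On bounded sets its derivative has a modulus of continuity independent of $R$. The contraction principle now gives a solution, unique in a ball of fixed radius, with the stated bounds. Continuity in the parameters follows from uniqueness and the implicit function theorem, after rescaling $\Sigma $ to $\Sph$. In Case 1 with $b=0$ the contraction can be carried out among rotation invariant $v$ with $c_{2}=0$. This proves Lemma \ref{red}.

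\medskip
We first prove part (ii) of Theorem \ref{ex}, using Case 2. We need the following facts about positive harmonic functions on $\overline{\R_{+}^{n}}$ with $\partial _{\nu }V=V^{q}$. There are none for $1<q<n/(n-2)$ \cite{Ou}. For $q=n/(n-2)$ they are multiples of $|x-x_{0}|^{2-n}$ with $x_{0}\notin \overline{\R_{+}^{n}}$ \cite{LZ}.

Fix $T_{0}$ so large that Lemma \ref{red} holds for $T\geq T_{0}$. There is $\delta >0$ such that $q\geq q_{0}+\delta $ when $T=T_{0}$ and $L$ is large. If not, Lemma \ref{green} would give in the limit a positive $T_{0}$-periodic solution on the half space with $1<q\leq q_{0}$, which is impossible. For fixed $a$ and large $L$, the exponent $q$ is continuous in $T$ and tends to $q_{0}$ as $T\rightarrow \infty $. So it takes every value in $(q_{0},q_{0}+\delta )$. Since $v(o)=U(0)$ and $R\geq LT_{0}/2\pi $, the corresponding solutions (\ref{scale}) are unbounded as $L\rightarrow \infty $.

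\medskip
We turn to part (i) and Case 1. Here we must choose the parameters so that $c_{1}=c_{2}=0$, and then locate $q$.

\textbf{Step 1}. By Lemma \ref{red}, $\widetilde{c}_{2}=c_{2}/b$ extends continuously to $b=0$. There is $b_{0}>0$ such that, for large $L$ and $0\leq b\leq b_{0}$,
\begin{equation}
\pm \widetilde{c}_{2}>0\quad \text{when }\omega =\omega _{\pm }.  \label{s1}
\end{equation}
Indeed, along any sequence with $b\rightarrow 0$ and $L\rightarrow \infty $, the derivatives $\partial _{b}(v,q,c_{1},c_{2})$ subconverge to a solution of the problem in Lemma \ref{lin} with $\ell _{2}=1$. So $\pm \partial _{b}c_{2}>0$ for small $b$ and large $L$. We also take $b_{0}$ so small that $|q-3|<1/4$, that $v\geq 1/2$ on $\Sigma \cap \{\varrho \leq 1\}$, and that $\ell _{1}(\partial _{y_{1}}v)\geq \frac{1}{2}\ell _{1}(Y_{1})>0$. The last condition follows from Lemma \ref{red} after an integration by parts.

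\textbf{Step 2}. There is $\delta >0$ such that, for large $L$,
\begin{equation}
q\leq 3-\delta \quad \text{when }b=b_{0}\text{ and }c_{1}=c_{2}=0.  \label{s2}
\end{equation}
Otherwise we obtain in the limit a periodic solution $V$ with $q\geq 3$ and $\ell _{2}(V)=b_{0}\neq 0$, contradicting Lemma \ref{per}.

The number $\delta $ is independent of $a$. From now on $a$ is fixed and constants may depend on it. The argument of $K$ in (\ref{A}) is $O(\jp{\varrho }^{-3q/4})$, with $3q/4>33/16>N$. The dyadic summation in Lemma \ref{green} therefore gives $|v|\leq C\jp{\varrho }^{-1}$ on $\Sigma $. The Newtonian potential of $(1+1/R)\Gamma $ is harmonic and comparable to $\jp{\varrho }^{-1}$ on $\overline{B_{R}}$. By the maximum principle and rescaled elliptic estimates,
\begin{equation}
|v|\leq C\jp{\varrho }^{-1},\qquad |\nabla v|\leq C\jp{\varrho }^{-2}\qquad \text{on }\overline{B_{R}}.  \label{decay}
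\end{equation}
The kernel of $K$ is also bounded below by $c|x-\widetilde{x}|^{2-n}$. So $v\geq c\jp{\varrho }^{-1}$ on $\Sigma $ when $c_{1}=c_{2}=0$.

\textbf{Step 3}. Let $n\geq 5$. For large $L$ and $0\leq b\leq b_{0}$,
\begin{equation}
\pm c_{1}>0\quad \text{when }\alpha =\alpha _{\pm }\text{ and }c_{2}=0.  \label{s3}
\end{equation}
We use the field $X=R^{-2}(-|x^{\prime \prime }|^{2}x^{\prime },|x^{\prime }|^{2}x^{\prime \prime },0)$, which is tangent to $\Sigma $ and has bounded derivative. As in (\ref{poh}),
\begin{equation}
\int_{B_{R}}S[v]:DX-\int_{\Sigma }\Big(\frac{v_{+}^{q+1}}{q+1}-\frac{av^{2}}{2R}\Big)\dv_{\Sigma }X=-c_{1}\int_{\Sigma }Z_{1}X\cdot \nabla v.  \label{bal}
\end{equation}
On the support of $Z_{1}$ we have $X\cdot \nabla v=R\sin \alpha \cos \alpha \,\partial _{y_{1}}v+O(1)$, so the last integral is at least $cR|\Gamma |$. The left side is $O(|\Gamma |)$ by (\ref{decay}). Thus $c_{1}\rightarrow 0$ as $L\rightarrow \infty $, and $v$ subconverges in $C_{\mathrm{loc}}^{1}$ to a function $V$ as in Lemma \ref{per}. At $o$, the diagonal entries of $DX$ are $-\sin ^{2}\alpha $ in the $\theta $ direction and $\cos ^{2}\alpha $ in the $z$ directions. By (\ref{decay}) and dominated convergence, the left side of (\ref{bal}) divided by $|\Gamma |$ subconverges to a positive multiple of
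\begin{equation*}
\mathcal{T}:DX(o)=\frac{D}{2}\big[(n-4)\kappa \cos ^{2}\alpha -(3\kappa -1)\sin ^{2}\alpha \big];
\end{equation*}
the term containing $a$ contributes only $O(R^{-1}\log R)$. Since $1/2<(3\kappa -1)/\kappa <2$, this is positive at $\alpha _{-}$ and negative at $\alpha _{+}$. Hence (\ref{s3}) holds.

\textbf{Step 4}. Let $A=(n-2)/2-a>0$. For large $L$,
\begin{equation}
q>3\quad \text{when }b=0\text{ and }c_{1}=0.  \label{s4}
\end{equation}
Here $v$ is a function of $\xi =(|x^{\prime }|,|x^{\prime \prime }|,x_{n})$, with $x_{3}$ in place of $|x^{\prime \prime }|$ if $n=4$. The variable $\xi $ lies in the three dimensional ball of radius $R$, and $\Gamma $ corresponds to a boundary point $\xi ^{0}$. Let $m(\xi )$ be the multiple of $\xi _{1}\xi _{2}^{n-4}$ with $m(\xi ^{0})=1$. Then $\dv(m\nabla v)=0$. Within distance $cR$ of $\xi ^{0}$, the function $\widehat{v}=\sqrt{m}\,v$ satisfies
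\begin{equation*}
\Delta \widehat{v}=O(R^{-2})\widehat{v},\qquad \frac{\partial \widehat{v}}{\partial \nu }+\frac{\widehat{v}}{2R}=\frac{A}{R}\widehat{v}+m^{(1-q)/2}\widehat{v}^{q}.
\end{equation*}
As in \cite{GW}, we pass to a half space. Let $\Psi $ be a M\"{o}bius map from $\R_{+}^{3}=\{x=(y,t):t>0\}$ onto this ball, with $\Psi (0)=\xi ^{0}$ and with conformal factor $J$ satisfying $J(0)=1$. On a half ball of radius $r=cR$, the function $w=J^{1/2}\,\widehat{v}\circ \Psi $ satisfies
\begin{equation*}
\Delta w=O(R^{-2})w,\qquad -w_{t}=\frac{A}{R}k_{1}w+k_{2}w^{q}\quad \text{at }t=0.
\end{equation*}
The coefficients $k_{i}$ lie between positive constants, and $|\nabla k_{i}|\leq C/R$. Multiply the interior equation by $x\cdot \nabla w+w/2$ and integrate. By (\ref{decay}), the volume term and the terms on the hemisphere are $O(1/R)$. Thus
\begin{equation*}
\int_{|y|<r}\Big(\frac{A}{R}k_{1}w+k_{2}w^{q}\Big)\Big(y\cdot \nabla w+\frac{w}{2}\Big)dy=O(1/R).
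\end{equation*}
Integrate by parts in $y$. The terms on $|y|=r$ and those containing $\nabla k_{i}$ are again $O(1/R)$, so
\begin{equation*}
\frac{q-3}{2(q+1)}\int_{|y|<r}k_{2}w^{q+1}=\frac{A}{2R}\int_{|y|<r}k_{1}w^{2}+O(1/R).
\end{equation*}
Since $w\geq c\jp{y}^{-1}$, the integral on the right is at least $c\log R$. This proves (\ref{s4}).

\textbf{Step 5}. Fix a large $L$. By (\ref{s1}) and (\ref{s3}), for each $b\in \lbrack 0,b_{0}]$ the map $(\omega ,\alpha )\mapsto (\widetilde{c}_{2},c_{1})$ has no zero on the boundary of the parameter rectangle. Its degree is one: deform it linearly to $(\omega -\omega _{0},\alpha -\frac{\alpha _{-}+\alpha _{+}}{2})$, first in the second component and then in the first. For $n=4$ the same holds for $\omega \mapsto \widetilde{c}_{2}$. By the Leray--Schauder continuation principle there is a connected set of zeros meeting both $b=0$ and $b=b_{0}$. On this set $v=K(v_{+}^{q})$ and $v(o)\geq 1/2$.

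The exponent $q$ is continuous on this set. At $b=b_{0}$ it is at most $3-\delta $, by (\ref{s2}). At $b=0$ it is $3+o(1)$, by Lemma \ref{red}, and it exceeds $3$ if $a<(n-2)/2$, by (\ref{s4}). Each exponent in part (i) is therefore attained for all large $L$. The solutions (\ref{scale}) satisfy $\max u\geq \frac{1}{2}R^{1/(q-1)}\rightarrow \infty $, and the proof of Theorem \ref{ex} is complete.

\end{document}
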